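\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\coker}{\operatorname{coker}}

\begin{document}

\title{Cyclic obstructions to higher triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A triangulated category need not carry higher octahedra in the sense of K\"unzer and Maltsiniotis. Free modules over the dual numbers, with a suspension twisted by a derivation, have a triangulation of order $4$ but none of order $5$. The obstruction is the rotation of a hexagon. The triangulated category of free $\Z/4$-modules has no triangulation of order $7$.
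\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note gives a negative answer to a basic question about triangulated categories: does every one of them carry a system of higher octahedra? Such diagrams were proposed by Beilinson, Bernstein and Deligne~\cite[1.1.14]{BBD} and axiomatized by K\"unzer~\cite{Kunzer} and Maltsiniotis~\cite{Malt}. In homotopy theory, they exist whenever the category has a model~\cite{Kunzer, Malt, GS}. In tensor triangular geometry, they are the structure that Balmer shows to be inherited by modules over a separable monad~\cite{Balmer}. In symplectic geometry, they reflect the cyclic symmetry of $A_n$-quiver representations, established at the chain level by Nadler~\cite{Nadler} and Dyckerhoff--Kapranov~\cite{DK}. From~\cite{Nadler} we take the idea of presenting an $n$-step filtration by an $(n+1)$-gon with no preferred side. There the symmetry serves to glue categories, and here it will serve as an obstruction.

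We recall the terms needed for the statement, leaving details to Section~\ref{sec higher}. Let $\cT$ be an additive category with an autoequivalence $\Sigma$. An $n$-triangle consists of a chain $X_1\to\cdots\to X_n$, called its base, together with candidates for the cones of all composites and the maps among these. Thus a $2$-triangle is a triangle and a $3$-triangle is an octahedron. A triangulation of order $N$ is a class of distinguished $n$-triangles, for $n\le N$, stable under faces, degeneracies and rotations, such that bases and morphisms of bases can be completed. Order $3$ implies Verdier's axioms.

Our example is the following. Let $K=\overline{\F}_2(t)$ with derivation $\delta=d/dt$, and let $R=K[\eps]/(\eps^2)$. Consider the ring automorphism
$$
\alpha:R\longrightarrow R,\qquad \alpha(a+b\eps)=a+(b+\delta a)\eps .
$$
Let $\cT_\delta$ be the category of finitely generated free $R$-modules, with $\Sigma$ given by restriction of scalars along $\alpha$.

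\begin{thm}[Theorem~\ref{main thm} below]\label{intro thm}
The category $\cT_\delta$ has a triangulation of order $4$, and in particular is triangulated in the sense of Verdier. It has no triangulation of order $5$.
\end{thm}

For the second assertion, we write down a chain of free modules of ranks $1,2,2,2,1$. Its diagram of cones is invariant under rotation of the hexagon, and has a cross-ratio congruent to $t$ modulo $\eps$. The axioms would force the rotation to commute with the suspension on this diagram, and the cross-ratio shows that this requires $\delta t=0$.

\begin{remark}
An integral version is given in Theorem~\ref{main thm int}. The category of finitely generated free $\Z/4$-modules, which is triangulated by a theorem of Muro--Schwede--Strickland~\cite{MSS}, has no triangulation of order $7$. There we average over the rotations of a triangle, and the obstruction is that the Fano plane does not lift to $\Z/4$.
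\end{remark}

\begin{remark}
We do not decide whether every triangulated category has a triangulation of order $3$ or $4$. Nor do we decide whether each chain on its own has some completion with distinguished triangular faces, if nothing is required of rotations or morphisms.
\end{remark}

Earlier work bears on the theorem from three directions.

\subsection{Axiomatics}
Heller~\cite{Heller} described pretriangulations by isomorphisms between two shift functors on acyclic complexes, and K\"unzer~\cite{Kunzer} extended this to all $n$. Our construction follows their idea of keeping the exact diagrams and changing only their periodicity. K\"unzer~\cite{KunzerOct} showed that Verdier octahedra are not determined by their bases, so being distinguished is a finer condition on an individual octahedron. Recently Chen--Ivanov--Liu--Lu--Sosnilo--Zhang~\cite{CILLSZ} showed that the octahedral axiom does not follow from the other three; criteria for it are given in~\cite{HL, DM}. Theorem~\ref{intro thm} concerns the axioms beyond the octahedral one. We know of no earlier triangulated category proved to have no triangulation of infinite order.

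\subsection{Models}
Triangulated categories without models were found in~\cite{MSS, RVdB}; see also~\cite{HL, Zhang}. The absence of higher octahedra is a stronger property than the absence of a model. For example, together with~\cite[\S 13]{GS} it shows that neither of our two categories is a full triangulated subcategory of the underlying category of a strong stable derivator.

\subsection{Preprojective algebras}
The boundary between $4$ and $5$ has a familiar source: the preprojective algebra of type $A_n$ is representation-finite exactly when $n\le 4$ \cite{DR, GLS}. Modulo $\eps$, our hexagonal diagram is the generic member of a one-parameter family in type $A_5$ known from the theory of canonical bases~\cite{Leclerc, GLS}. Type $A_5$ also plays a role in~\cite{CILLSZ}.

\section{Higher triangles}\label{sec higher}

Our conventions are those of~\cite[\S 5]{Balmer} and~\cite[\S 13]{GS}. For $n\ge1$, consider the poset
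$$
M_n=\{(i,j)\in\Z^2 : 0\le j-i\le n+1\}
$$
with the product order, and its commuting automorphisms
$$
\tau(i,j)=(i+1,j+1),\qquad \sigma(i,j)=(j,i+n+1).
$$
Call $(i,j)$ interior if $1\le j-i\le n$. The $\sigma$-orbits of interior points are represented by $0\le i<j\le n$. They are the sides and diagonals of an $(n+1)$-gon, which $\tau$ rotates.

\begin{defn}
Let $\cT$ be an additive category with an autoequivalence $\Sigma$.

(1) An \emph{$n$-diagram} is a functor $X:M_n\to\cT$ vanishing outside the interior. Its \emph{base} is the chain $X_{01}\to X_{02}\to\cdots\to X_{0n}$.

(2) An \emph{$n$-triangle} is an $n$-diagram $X$ with a natural isomorphism $\varphi:\Sigma X\to X\sigma$. Morphisms of $n$-triangles are morphisms of diagrams commuting with $\varphi$.
\end{defn}

A \emph{cyclic operator} is a nondecreasing map $g:\Z\to\Z$ with $g(i+m+1)=g(i)+n+1$. It takes $n$-diagrams to $m$-diagrams by $(g^*X)_{ij}=X_{g(i)g(j)}$, and likewise $n$-triangles to $m$-triangles. The operator $g(i)=i+1$ gives the rotation $\tau^*$.

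\begin{defn}
A \emph{triangulation of order $N$}, for $2\le N\le\infty$, consists of a class of distinguished $n$-triangles for each integer $1\le n\le N$, closed under isomorphism, with the following properties.

(T1) If $(X,\varphi)$ is distinguished, so are $(X\sigma,-\varphi\sigma)$ and all $g^*(X,\varphi)$ with $m\le N$.

(T2) Every chain of $n\le N$ objects is the base of a distinguished $n$-triangle.

(T3) Every morphism between the bases of two distinguished $n$-triangles extends to a morphism of $n$-triangles.
\end{defn}

\begin{remark}\label{rem facts}
We will use two standard facts. First, the distinguished $2$-triangles satisfy Verdier's axioms (TR1)--(TR3), and also the octahedral axiom if $N\ge3$ \cite[\S 5]{Balmer}. Second, the derived category of a differential graded algebra has a triangulation of infinite order~\cite[\S 13]{GS}. This passes to any full triangulated subcategory, since the entries of a distinguished $n$-triangle are built from its base by cones and shifts.
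\end{remark}

\begin{example}[$n=2$]
A $2$-diagram is an unbounded complex
$$
\cdots\to X_{01}\to X_{02}\to X_{12}\to X_{13}\to\cdots
$$
and $\sigma$ moves it by three places. So a $2$-triangle is a triangle with zero consecutive composites.
\end{example}

\begin{example}[The polygon]
Nadler's two-periodic $A_\infty$-category $\cC_S$ has objects $s_i$, for $i\in\Z/(n+1)$, degree one morphisms $s_i\to s_{i+1}$, and a product $\mu_{n+1}$ taking each full cycle to the identity~\cite{Nadler}. The twisted complexes
$$
X_{ij}=(s_{-j}\to s_{-j+1}\to\cdots\to s_{-i-1})
$$
form an $n$-triangle in the homotopy category, the full cycles being acyclic. Rotating the objects $s_i$ carries it to its rotation. In Section~\ref{sec cross} we build a diagram with the same invariance.
\end{example}

In the rest of this section $R$ is either $K[\eps]/(\eps^2)$ or $\Z/4$. Write $\cF(R)$ for the category of finitely generated free $R$-modules, and let $\Sigma$ be induced by an automorphism of $R$. The objects of $\cF(R)$ are both projective and injective as modules.

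Call an $n$-diagram $X$ in $\cF(R)$ \emph{exact} if the complex $g^*X$ is acyclic for every cyclic operator $g$ with $m=2$. In any triangulation the distinguished $n$-triangles are exact, because $\operatorname{Hom}(R,-)$ takes distinguished triangles to long exact sequences. The following lemma is in the spirit of~\cite{Kunzer}.

\begin{lemma}\label{lem exact}
Let $X,Y$ be exact $n$-diagrams in $\cF(R)$.

(1) Every morphism of their bases extends to a morphism of diagrams.

(2) Suppose the bases are isomorphic, and each of $X,Y$ underlies an $n$-triangle, possibly for different automorphisms of $R$. Then $X_w$ and $Y_w$ have the same length for all $w\in M_n$.

(3) A morphism of exact $n$-triangles which is invertible on the base is invertible.
\end{lemma}

\begin{proof}
For $(i,j)$ interior, there is a morphism between the exact sequences
$$
X_{i,i+1}\to X_{i,l}\to X_{i+1,l}\to X_{i+1,i+n+1},\qquad l=j,\ j+1,
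$$
which is the identity at both ends. Hence the Mayer--Vietoris sequence
$$
X_{ij}\to X_{i,j+1}\oplus X_{i+1,j}\to X_{i+1,j+1}
$$
is exact in the middle, and the same holds for $Y$. A morphism given on the first two terms therefore extends to the third, as $Y_{i+1,j+1}$ is injective. A morphism given on the last two terms extends to the first, as $X_{ij}$ is projective. The first rule carries a morphism from row $i$ to row $i+1$, with $j$ increasing. The second carries it from row $i+1$ to row $i$, with $j$ decreasing. Starting from row $0$ proves (1).

For (2) and (3), periodicity reduces us to $w=(i,j)$ with $0<i<j\le n$. Both then follow from the exact sequence
$$
X_{0i}\to X_{0j}\to X_{ij}\to\Sigma X_{0i}\to\Sigma X_{0j},
$$
by counting lengths and by the five lemma respectively.
\end{proof}

\section{Connections: a triangulation of order four}

Until Section~\ref{sec int}, we fix $k=\overline{\F}_2$, $K=k(t)$ and $R=K[\eps]/(\eps^2)$, so there are no signs. A bar denotes reduction modulo $\eps$. We have $\alpha(r)=r+\eps\delta(\bar r)$ and $\alpha^2=\id$. For an $n$-triangle in $\cT_\delta$, the datum $\varphi$ is a family of $\alpha$-semilinear bijections $X_w\to X_{\sigma w}$ commuting with the maps of the diagram.

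Write $\cT_0$ for $\cF(R)$ with the identity suspension. It is known to be algebraic~\cite{MSS}, and we recall the argument.

\begin{lemma}\label{lem untwisted}
The category $\cT_0$ has a triangulation of infinite order.
\end{lemma}

\begin{proof}
Consider the differential graded algebra
$$
E=K[v^{\pm1}]\langle a,b\rangle/(b^2,\ ab+ba+1),\qquad \partial b=va^2,\quad \partial a=\partial v=0,
$$
with $a,b$ of degree $0$ and $v$ central of degree $1$. The element $a^2$ is central, and the monomials $a^i,a^ib$ form a basis over $K[v^{\pm1}]$. So $H^*(E)=R[v^{\pm1}]$ with $\eps=[a]$. The finite sums of copies of $E$ thus form a full subcategory of the derived category equivalent to $\cF(R)$, and $v$ identifies the shift with the identity.

By Remark~\ref{rem facts}, it remains to see that this subcategory is closed under cones. Every matrix over $R$ can be diagonalized with entries $1,\eps,0$, so we need only treat the cone of $\eps$. This is $e_1E\oplus e_2E$, with $e_1,e_2$ of degree $0$ and $\partial e_2=e_1va$. Its $H^0$ has dimension $2$ and contains $[e_1]\ne0$. The element $z=e_1b+e_2a$ is a cycle with $za+e_1=\partial(e_2bv^{-1})$. Hence $H^0$ is free on $[z]$, and the cone is quasi-isomorphic to $E$.
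\end{proof}

Fix such a triangulation. We will transfer its distinguished $n$-triangles to $\cT_\delta$ with the help of two operators on their reductions.

\begin{defn}
Let $(X,\varphi)$ be an $n$-triangle in $\cT_0$.

(1) A \emph{connection} is a family of additive maps $\nabla:\bar X_w\to\bar X_w$, commuting with $\bar\varphi$ and with the maps of the diagram, such that $\nabla(cx)=\delta(c)x+c\nabla x$ for $c\in K$.

(2) A \emph{degree operator} is a $K$-linear endomorphism $D$ of the diagram $\bar X$ such that $D\bar\varphi=\bar\varphi(D+1)$.
\end{defn}

\begin{lemma}\label{lem connection}
For $n\le4$, every $n$-triangle in $\cT_0$ has a connection and a degree operator.
\end{lemma}

\begin{proof}
Let $\cD$ be the $k$-linearization of $M_n$ modulo its non-interior objects, that is, the mesh category of $\Z A_n$. The orbit category $\cD/\tau$ is the preprojective algebra of type $A_n$, which is representation-finite for $n\le4$ (\cite{DR}, \cite[\S 3]{GLS}).

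We use Gabriel's covering theorem~\cite[\S 3]{Gabriel} in the following form. Let an infinite cyclic group $G$ act on a locally bounded category $\cD$ over an algebraically closed field, freely on objects and with finitely many orbits. Then $\cD/G$ is representation-finite if and only if $\cD$ is locally representation-finite. In that case every finite-dimensional $\cD/G$-module is the push-down of a finite-dimensional $\cD$-module.

Applying this first to $\tau$ and then to $\sigma$, we find that $\Pi=\cD/\sigma$ is representation-finite. We also find that each finite-dimensional $\Pi$-module, viewed as a $\sigma$-periodic diagram, has the form
\begin{equation}\label{eq graded}
V=\bigoplus_{j\in\Z}V^j,
\end{equation}
where the periodicity carries the subdiagram $V^j$ onto $V^{j+1}$.

Now $(\bar X,\bar\varphi)$ is a $\Pi\otimes_kK$-module, so after a choice of bases it is a $K$-point of a variety of $\Pi$-modules. That variety is a finite union of orbits, each a locally closed subvariety defined over $k$. Hence $\bar X$ is isomorphic over $\overline K$ to $V\otimes_kK$ for some $\Pi$-module $V$. By the Noether--Deuring theorem, it is so over $K$. Take $\nabla=1\otimes\delta$, and let $D$ act by $j$ on the summand $V^j\otimes_kK$ given by~\eqref{eq graded}.
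\end{proof}

For free $R$-modules $P,Q$ and an additive map $h:\bar P\to\bar Q$, write $\eps h$ for the composite $P\to\bar P\to\bar Q\simeq\eps Q\subset Q$. Two such maps compose to zero. If $h$ is $K$-linear, then $\eps h$ is $R$-linear. If $\nabla$ is a connection, then $1+\eps\nabla$ is an $\alpha$-semilinear bijection. So
$$
X^\nabla=(X,\ \varphi\circ(1+\eps\nabla))
$$
is an $n$-triangle in $\cT_\delta$ with the same base as $X$.

\begin{prop}\label{prop four}
Call an $n$-triangle of $\cT_\delta$, for $n\le4$, distinguished if it is isomorphic to $X^\nabla$ for some distinguished $n$-triangle $X$ of $\cT_0$ and some connection $\nabla$. This is a triangulation of order $4$.
\end{prop}

\begin{proof}
A connection pulls back along $\sigma$ and along any cyclic operator, compatibly with the formation of $X^\nabla$. This gives (T1). Lemma~\ref{lem connection} gives (T2).

For (T3), let $X,Y$ be distinguished in $\cT_0$, with connections both written $\nabla$. Choose a degree operator $D$ for $X$. Given a morphism $f:X\to Y$ of $n$-triangles in $\cT_0$, set
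$$
\psi_f=\nabla\bar f+\bar f\nabla,\qquad f^\sharp=f+\eps\psi_fD .
$$
The map $\psi_f$ is a $K$-linear morphism of diagrams commuting with $\bar\varphi$. Therefore $f^\sharp$ is an $R$-linear morphism of diagrams, and
\begin{align*}
f^\sharp\,\varphi(1+\eps\nabla)&=\varphi f+\eps\bar\varphi\,(\bar f\nabla+\psi_f+\psi_fD),\\
\varphi(1+\eps\nabla)\,f^\sharp&=\varphi f+\eps\bar\varphi\,(\nabla\bar f+\psi_fD).
\end{align*}
These agree, so $f^\sharp$ is a morphism $X^\nabla\to Y^\nabla$.

Let $h$ be a morphism of bases, and extend it to a morphism $f$ in $\cT_0$. Then $f^\sharp$ restricts on the base to $h+h_1$, where $\bar h_1=0$. Extend $h_1$ to a morphism $f_1$ in $\cT_0$. Since $\bar f_1$ vanishes on the base, so does $\psi_{f_1}$. Thus $f_1^\sharp$ restricts to $h_1$, and $f^\sharp+f_1^\sharp$ extends $h$.
\end{proof}

\section{Cross-ratios: rotation of the hexagon}\label{sec cross}

We now take $n=5$ and construct a diagram on which the rotation acts by the identity.

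\begin{defn}\label{defn X}
Let $u,d$ be commuting variables, and let
$$
W=K[u,d]/(u^4,d^2)\cdot p\ \oplus\ K[u,d]/(u^2,d^4)\cdot q .
$$
Give $p,q,u,d$ the weights $2,4,1,-1$, so that $W=W_1\oplus\cdots\oplus W_5$. Let $\eps$ act $K[u,d]$-linearly by
$$
\eps p=udp+d^2q,\qquad \eps q=t\,u^2p+udq .
$$
The diagram $\mathbb X$ has entries $\mathbb X_{ij}=W_{j-i}$. Its maps $\mathbb X_{ij}\to\mathbb X_{i,j+1}$ and $\mathbb X_{ij}\to\mathbb X_{i+1,j}$ are multiplication by $u$ and by $d$ respectively.
\end{defn}

The formulas for $\eps$ respect the relations and the weights, and $\eps^2p=2ud^3q=0$, $\eps^2q=2tu^3dp=0$. Put $p'=udp$ and $q'=udq$. Then
\begin{gather*}
\eps(dp)=d^3q,\qquad \eps p'=ud^3q,\qquad \eps q'=t\,u^3dp,\qquad \eps(uq)=t\,u^3p,\\
\eps(up)=u^2dp+ud^2q,\qquad \eps(dq)=t\,u^2dp+ud^2q .
\end{gather*}
As $t\ne0,1$, the modules $W_1,\ldots,W_5$ are free over $R$, with respective bases
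$$
\{dp\},\qquad\{p,p'\},\qquad\{up,dq\},\qquad\{q,q'\},\qquad\{uq\}.
$$
So $\mathbb X$ is a $5$-diagram in $\cF(R)$, and $\tau^*\mathbb X=\mathbb X$.

For $m\in\Z$, consider the points $A_m=(m-1,m+1)$ and $B_m=(m-2,m+2)$ of $M_5$. They satisfy
$$
\tau A_m=A_{m+1},\qquad\tau B_m=B_{m+1},\qquad\sigma A_m=B_{m+3},\qquad\sigma B_m=A_{m+3}.
$$

\begin{prop}\label{prop rigid}
Let $Y$ be an exact $5$-triangle in $\cT_\delta$ with the same base as $\mathbb X$. Then the underlying diagram of $Y$ is isomorphic to $\mathbb X$.
\end{prop}

\begin{proof}
We first check that $\mathbb X$ is exact. Let $P^{a,b}$ be the $n$-diagram of vector spaces which equals $K$, with identity maps, on the rectangle $a\le i<b\le j<a+n+1$, and is zero elsewhere. For a cyclic operator $g$, we have $g^*P^{a,b}=P^{a',b'}$, where $c'=\min\{l:g(l)\ge c\}$. For $n=2$, the diagram $P^{a,b}$ is zero or consists of one identity map, so it is acyclic. Write $p_m\in\mathbb X_{A_m}$ and $q_m\in\mathbb X_{B_m}$ for the copies of $p$ and $q$. As a diagram of vector spaces, $\mathbb X$ is the direct sum of the subdiagrams they generate, and these are $P^{A_m}$ and $P^{B_m}$. So $\mathbb X$ is exact.

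Next, consider the $K$-linear bijection of $W$ given by
$$
u^ad^bp\mapsto u^bd^aq,\qquad u^ad^bq\mapsto t\,u^bd^ap .
$$
It commutes with $\eps$, exchanges $u$ with $d$, and takes $W_h$ to $W_{6-h}$. It therefore makes $\mathbb X$ a $5$-triangle in $\cT_0$. By Lemma~\ref{lem exact}(2), the entries of $\mathbb X$ and $Y$ have equal lengths. By Lemma~\ref{lem exact}(1), there are morphisms $\mathbb X\to Y\to\mathbb X$ extending the identity of the base. It suffices to show that their composite $f$ is invertible.

Let $F_m\subset\mathbb X$ be the $K$-linear subdiagram generated by all $p_l,q_l$ with $l\le m$. Then $\eps F_m\subset F_{m-1}$, and modulo $F_{m-1}$ the spaces $\mathbb X_{A_m}$ and $\mathbb X_{B_m}$ are spanned by $p_m$ and $q_m$. So there are $a_m,b_m\in K$ with
$$
f(p_m)\equiv a_mp_m,\qquad f(q_m)\equiv b_mq_m\pmod{F_{m-1}}.
$$
Applying $f$ to $\eps p_{m+1}=udp_m+d^2q_m$ gives $a_{m+1}=a_m=b_m$. Since $p_1$ lies in the base, all of these scalars equal $1$. Thus $f-1$ lowers a filtration which is finite on each entry, and $f$ is invertible.
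\end{proof}

We now attach a cross-ratio to each pair of consecutive indices $m,m+1$.

\begin{defn}
A \emph{frame} $\ell$ at $m$ is a pair of submodules $\ell_A\subset\mathbb X_{A_m}$ and $\ell_B\subset\mathbb X_{B_m}$, complementary to the images of $\mathbb X_{A_{m-1}}$ and $\mathbb X_{B_{m-1}}$ respectively.

These images are $Rp'$ and $Rq'$, so
$$
\ell_A=R(p+cp'),\qquad \ell_B=R(q+eq')
$$
for unique $c,e\in R$. The \emph{slope} of the frame is $s(\ell)=\bar c+\bar e\in K$.
\end{defn}

Let $\ell$ be a frame at $m$, and $\ell'$ a frame at $m+1$ with parameters $c',e'$. The diagram gives four maps between free modules of rank one, from $\ell_A$ or $\ell_B$ to $\mathbb X_{A_{m+1}}/\ell'_A$ or $\mathbb X_{B_{m+1}}/\ell'_B$. We denote them by $\mu_{AA},\mu_{AB},\mu_{BA},\mu_{BB}$, with the source written first. They are induced by $ud,u^2,d^2,ud$ respectively, and we have
\begin{align*}
ud\,(p+cp')&=p', & t\,u^2(p+cp')&=q'+\eps q+\eps cq',\\
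d^2(q+eq')&=p'+\eps p+\eps ep', & ud\,(q+eq')&=q'.
\end{align*}
In the two quotients, $p=c'p'$ and $q=e'q'$. With $p'$ and $q'$ as their bases, we obtain
$$
\mu_{AA}=\mu_{BB}=1,\qquad \mu_{AB}=t^{-1}(1+\eps(c+e')),\qquad \mu_{BA}=1+\eps(e+c').
$$
The cross-ratio
\begin{equation}\label{eq cross}
\chi(\ell,\ell')=\frac{\mu_{AA}\,\mu_{BB}}{\mu_{AB}\,\mu_{BA}}=t\,\bigl(1+\eps(s(\ell)+s(\ell'))\bigr)\in R^\times
\end{equation}
does not depend on the bases of the four modules, and its definition is symmetric in $A$ and $B$.

\begin{prop}\label{prop rotation}
No $5$-triangle $(\mathbb X,\varphi)$ in $\cT_\delta$ is isomorphic to its rotation $\tau^*(\mathbb X,\varphi)$.
\end{prop}

\begin{proof}
The maps $\varphi$ take frames at $m$ to frames at $m+3$, exchanging $A$ with $B$. They are $\alpha$-semilinear, so $\chi(\varphi\ell,\varphi\ell')=\alpha(\chi(\ell,\ell'))=\chi(\ell,\ell')+\eps$. Put $\theta(\ell)=s(\varphi\ell)+s(\ell)$. By~\eqref{eq cross},
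\begin{equation}\label{eq theta}
\theta(\ell)+\theta(\ell')=t^{-1}
\end{equation}
for every frame $\ell$ at $m$ and every frame $\ell'$ at $m+1$.

An isomorphism with the rotation is a family of $R$-linear bijections $\gamma:\mathbb X_w\to\mathbb X_{\tau w}$ commuting with $\varphi$ and with the maps of the diagram. It takes frames at $m$ to frames at $m+1$ and preserves $\chi$. By~\eqref{eq cross}, the function $s(\gamma\ell)+s(\ell)$ takes the same value on any two frames at consecutive indices. It is therefore a constant $\eta$. For any frame $\ell$, we find
$$
s(\varphi\gamma\ell)=s(\ell)+\eta+\theta(\gamma\ell),\qquad s(\gamma\varphi\ell)=s(\ell)+\theta(\ell)+\eta .
$$
Since $\varphi\gamma=\gamma\varphi$, this gives $\theta(\gamma\ell)=\theta(\ell)$, which contradicts~\eqref{eq theta} for $\ell'=\gamma\ell$.
\end{proof}

\section{Failure at order five}

\begin{thm}\label{main thm}
The category $\cT_\delta$ has a triangulation of order $4$, and in particular is triangulated in the sense of Verdier. It has no triangulation of order $5$.
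\end{thm}

\begin{proof}
The first assertion is Proposition~\ref{prop four} together with Remark~\ref{rem facts}.

Suppose there is a triangulation of order $5$. By (T2), the base of $\mathbb X$ is the base of a distinguished $5$-triangle. This is exact, so by Proposition~\ref{prop rigid} we may take it to be of the form $(\mathbb X,\varphi)$. Its rotation is distinguished by (T1), and has the same base because $\tau^*\mathbb X=\mathbb X$. By (T3), the identity of the base extends to a morphism $(\mathbb X,\varphi)\to\tau^*(\mathbb X,\varphi)$. This is an isomorphism by Lemma~\ref{lem exact}(3), contrary to Proposition~\ref{prop rotation}.
\end{proof}

\begin{remark}
The argument does not assume that the triangulation of order $5$ extends that of Proposition~\ref{prop four}. So a different choice of distinguished triangles or octahedra does not remove the obstruction.
\end{remark}

\section{Integral version}\label{sec int}

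We turn to $\cF(\Z/4)$, and a bar now denotes reduction modulo $2$. Every additive autoequivalence of this category is isomorphic to the identity, so we take $\Sigma=\id$. By~\cite{MSS}, it is triangulated in the sense of Verdier.

The distinguished triangles are forced by (TR1)--(TR3). Indeed, every matrix can be diagonalized with entries $1,2,0$, and exactness determines the triangle on multiplication by $2$. So every distinguished triangle is isomorphic to the sum of a triangle
$$
E(P)=(P\xrightarrow{\,2\,}P\xrightarrow{\,2\,}P\xrightarrow{\,2\,}P)
$$
and a contractible one, meaning a sum of rotations of triangles $Q\xrightarrow{1}Q\to0\to Q$.

For a morphism $f$ of $\cF(\Z/4)$, let $\beta(f)$ be the image of the Bockstein map
$$
\ker\bar f\longrightarrow\coker\bar f,\qquad \bar x\mapsto f(x)/2 .
$$
This is an additive functor on the category of arrows. It vanishes on identity maps and zero maps, and takes $2:P\to P$ to $\bar P$. We can lift it to $\Z/4$ by averaging over the three sides of a triangle.

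\begin{lemma}\label{lem average}
There is a functor $L$ from the category of distinguished triangles to $\cF(\Z/4)$, with a natural isomorphism $\overline{L(\Delta)}\simeq\beta(f)$, where $f$ is the first map of $\Delta$.
\end{lemma}

\begin{proof}
A morphism $E(P)\to E(P')$ is a triple $(a,b,c)$ with $b=a+2x$ and $c=a+2y$ for some $x,y$. Set
$$
L(a,b,c)=\tfrac13(a+b+c)=a+2x+2y .
$$
The last expression shows that $L$ preserves identities and composition.

Suppose the morphism factors through $Q\xrightarrow{1}Q\to0\to Q$. The two factors have the forms $(2g,g,0)$ and $(h,2h,0)$. The composite is $(2hg,2hg,0)$, whose average is zero. By cyclic symmetry and additivity, $L$ kills every morphism factoring through a contractible triangle.

For each distinguished $\Delta$, choose a decomposition as above, with inclusion $i:E(P)\to\Delta$ and projection $r:\Delta\to E(P)$. Set $L(\Delta)=P$, and $L(F)=L(r'Fi)$ for $F:\Delta\to\Delta'$. This is a functor because $1-ir$ factors through a contractible triangle. The maps $r$ induce the natural isomorphism.
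\end{proof}

Let $G=\{1,2,3\}\times\{4,5,6,7\}$ with the product order. A chain $X_1\to\cdots\to X_7$ in $\cF(\Z/4)$ determines a $G$-diagram of $\F_2$-vector spaces, $\beta X:(i,j)\mapsto\beta(X_i\to X_j)$.

\begin{lemma}\label{lem grid}
To each $G$-diagram $H$ of finite-dimensional $\F_2$-vector spaces, one can assign a chain $X(H)$ and an isomorphism $\beta X(H)\simeq H$, so that every morphism $H\to H'$ is induced by a morphism $X(H)\to X(H')$.
\end{lemma}

\begin{proof}
For $w\in G$, choose a free module $P_w$ with reduction $H_w$. Set
$$
X(H)_l=\bigoplus_{w=(a,b),\ a\le l<b}P_w\ \oplus\bigoplus_{w=(a,b),\ a<l\le b}P_w ,
$$
and call these summands of the first and second kind. Let $X(H)_l\to X(H)_{l+1}$ be the identity on the summands present in both, and zero on the others. All summands of the first kind are present for $l=3$, and all of the second kind for $l=4$. To the map $X(H)_3\to X(H)_4$, add the components $2H(w\to w')$ from $P_w$ of the first kind to $P_{w'}$ of the second kind, for all $w\le w'$.

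Fix $(i,j)\in G$. Modulo $2$, the kernel of $X(H)_i\to X(H)_j$ consists of the summands present at $i$ but not at $j$, and those of the first kind have $w\le(i,j)$. The cokernel consists of the summands present at $j$ but not at $i$, and those of the second kind have $w'\ge(i,j)$. The only nonzero block of the Bockstein map is thus the composite
$$
\bigoplus_{w\le(i,j)}H_w\twoheadrightarrow H_{ij}\hookrightarrow\bigoplus_{w'\ge(i,j)}H_{w'} .
$$
Its image is $H_{ij}$. This is natural in $(i,j)$, since the transition maps on the right-hand sums are the projections.

Given $H\to H'$, lift each component arbitrarily to $P_w\to P'_w$, and use it on summands of both kinds. This gives a morphism of chains, because compatibility with the added components is a condition modulo $2$.
\end{proof}

\begin{thm}\label{main thm int}
The triangulated category $\cF(\Z/4)$ has no triangulation of order $7$.
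\end{thm}

\begin{proof}
Suppose it has one. For each $H$, complete $X(H)$ to a distinguished $7$-triangle $Y$. The distinguished triangles $Y_{0i}\to Y_{0j}\to Y_{ij}\to Y_{0i}$ are functorial in $(i,j)\in G$. Applying $L$ gives a $G$-diagram $\widetilde H$ of free $\Z/4$-modules lifting $H$. By Lemmas~\ref{lem average} and~\ref{lem grid} and (T3), every morphism $H\to H'$ lifts to a morphism $\widetilde H\to\widetilde H'$.

The same then holds for diagrams on any full subposet of $G$, by left Kan extension to $G$ followed by restriction. We use the cross formed by
$$
(2,4)<(2,5)<(2,6)<(2,7)\qquad\text{and}\qquad(1,6)<(2,6)<(3,6).
$$
Let $A$ and $B$ be $\F_2$-vector spaces with bases $a_0,a_1$ and $b_0,b_1,b_2$. Define $x,y:A\to B$ by $xa_i=b_i$ and $ya_i=b_{i+1}$. For a subspace $U\subset B$, let $H_U$ be the diagram on the cross whose two chains are
$$
U\hookrightarrow B\hookrightarrow A\oplus B\xrightarrow{(x,1)}B
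\qquad\text{and}\qquad
A\hookrightarrow A\oplus B\xrightarrow{(y,1)}B .
$$

By Nakayama's lemma, the lift $\widetilde H_U$ has the same form. It is given by lifts $\tilde x,\tilde y:\tilde A\to\tilde B$ and a free summand $\tilde U\subset\tilde B$. The map $(\tilde y,-\tilde x):\tilde A^2\to\tilde B$ is surjective, so its kernel is free of rank one, generated by a lift $(\tilde a_0,\tilde a_1)$ of $(a_0,a_1)$. We identify $\tilde B$ with $(\Z/4)^3$ by the basis
$$
\tilde x\tilde a_0,\qquad \tilde y\tilde a_0=\tilde x\tilde a_1,\qquad \tilde y\tilde a_1 .
$$
Any morphism $\widetilde H_U\to\widetilde H_{U'}$ respects these kernels, and so acts on $(\Z/4)^3$ by a scalar. For $U\subset U'$, a lift of the inclusion $H_U\to H_{U'}$ acts by a unit. We have therefore lifted every subspace $U\subset\F_2^3$ to a free summand $\tilde U\subset(\Z/4)^3$, in such a way that $U\subset U'$ implies $\tilde U\subset\tilde U'$.

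This is impossible, by the classical calculation for the Fano plane. Choose generators $e_1,e_2,e_3$ for the lifts of the coordinate axes so that $e_1+e_2+e_3$ generates the lift of $\langle(1,1,1)\rangle$. The lift of a two-dimensional subspace is spanned by the lifts of any two distinct lines in it. So the lift of $\langle(1,1,0)\rangle$ lies in both $\langle e_1,e_2\rangle$ and $\langle e_3,e_1+e_2+e_3\rangle$, and is generated by $e_1+e_2$. In the same way we obtain $e_1+e_3$ and $e_2+e_3$. The reductions of these three vectors span a plane, so the vectors lie in a summand of rank two and their determinant vanishes. But that determinant is $2\ne0$ in $\Z/4$.
\end{proof}

\begin{remark}
Of the $7$-triangles, the proof uses only (T2), (T3) and the fact that their triangular faces are distinguished. We do not claim that $7$ is the least order that fails.
\end{remark}

\end{document}
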